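\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{splitlemma}{Splitting Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\bE}{\mathbf E}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
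\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Homology of stacks of framed sheaves]{The Integral Homology of Moduli Stacks of Framed Sheaves on Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the projective completion of a line bundle $L$ on a smooth complex projective curve, and let $E$ be a vector bundle on the divisor at infinity. We express the integral Borel--Moore homology of the stack of $E$-framed torsion-free sheaves on $S$ in terms of nested Quot schemes of $E$, with no hypothesis on the genus, on $L$, or on $E$. The ordinary homology is always that of a union of projective Quot schemes. It obeys an analogous formula under a nonresonance condition, and in general it obeys no such formula. For elliptic curves we obtain explicit answers in every rank, which contain the rank two formula of Nevins.
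\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper computes the integral homology of moduli stacks of framed torsion-free sheaves, of any rank, on the projective completion of a line bundle over a curve of any genus.

Let $L$ be a line bundle on a curve $C$, let $S=\bP(L\oplus\cO)$, and let $\M_S(E)$ be the stack of torsion-free sheaves on $S$ whose restriction to the divisor at infinity is identified with a given bundle $E$. Nevins \cite{N} proposed these stacks as a setting for Hecke operators along a curve in a surface. He found their rational homology \cite[Theorem 6.1]{N} when $C$ is elliptic, $E=L_1\oplus L_2$, the line bundles $L,L_1,L_2$ have degree zero, and
\begin{enumerate}
\item[(H1)] $L$ is not torsion;
\item[(H2)] $L_1^{-1}\otimes L_2$ is not a power of $L$.
\end{enumerate}
His proof uses localization for a $\C^*$ action, and it needs $\M_S(E)$ to be a smooth separated scheme. The closest later results that we know are of two kinds. In genus zero, with trivial framing, the Betti numbers were found by Nakajima--Yoshioka \cite{NY} and Bruzzo--Poghossian--Tanzini \cite{BPT}. In any genus, sheaves that are trivial on the general fiber were counted by Mozgovoy \cite{Mo} and studied for $L=K_C$ by Minets \cite{Mi}, and the rational cohomology of the related Quot schemes of points is computed in \cite{JKMRS}. In general, however, $\M_S(E)$ is singular, has nontrivial automorphism groups, and is not of finite type even for fixed Chern classes.

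We take up two questions. The first is whether a localization formula survives with no hypothesis at all. The fixed points are chains of subsheaves of $E$, and they form nested Quot schemes $Q_\gamma(E)$, which are projective but often singular. Theorem \ref{bm} states that for all $C$, $L$ and $E$, and all Chern classes $c$,
\[
H^{\BM}_i(\M_S(E,c);\Z)\cong\prod_{c(\gamma)=c}H_{i-2n_+(\gamma)}(Q_\gamma(E);\Z)
\]
with explicit shifts $n_+(\gamma)$. The idea is to let $E$ vary. The fixed loci and their attracting sets then become smooth, although the stack need not, and the resulting splittings restrict to each individual $E$.

The second question is what holds for ordinary homology. Call $E$ \emph{nonresonant} if there is no nonzero nilpotent map $E\to E\otimes K_C\otimes L^n$ with $n\geq1$. Theorem \ref{main} states that in this case
\[
H_i(\M_S(E,c);\Z)\cong\bigoplus_{c(\gamma)=c}H_{i-2n_-(\gamma)}(Q_\gamma(E);\Z).
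\]
We also show that the homology is unchanged when a summand of $E$ is twisted by $L$. On an elliptic curve, these two facts determine the homology for every $E$ if $\deg L<0$, and for every semistable $E$ if $L$ has degree zero and is not torsion. In the setting of \cite{N}, either one of (H1) and (H2) now suffices. Some hypothesis is needed: Proposition \ref{counter} gives an example in which no choice of shifts makes the formula true. We do not compute the ordinary homology of the remaining resonant cases, which include the case where (H1) and (H2) both fail. For these we have only Theorems \ref{bm} and \ref{core}.

In Section \ref{defs} we fix notation and introduce the schemes $Q_\gamma(E)$, and in Section \ref{splitting} we prove the lemma that takes the place of the usual localization theorem. In Section \ref{filtration} we stratify the stack and compute its Borel--Moore homology. In Section \ref{quot} we replace the stack by projective schemes with the same homology, and in Section \ref{basis} we use these to compute ordinary homology. Finally, Section \ref{explicit} gives closed formulas for sums of line bundles on an elliptic curve and for bundles of rank two.

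\section{The Moduli Stack and the Nested Quot Schemes}\label{defs}

\subsection{Notation and Conventions}

Let $C$ be a smooth connected complex projective curve of genus $g$, let $L$ be a line bundle of degree $e$, and let $E$ be a vector bundle of rank $r$. Write $\pi:S\to C$ for the projective completion of $L$, $\sigma$ for the zero section, $D\cong C$ for the divisor at infinity, and $f$ for the class of a fiber. The restriction $\cO(\sigma)|_D$ is canonically trivial, and
\[
\cO(\sigma-D)=\pi^*L,\qquad \pi_*\cO(m\sigma)=\cO\oplus L\oplus\dots\oplus L^m\quad(m\ge0).
\]
A \emph{framed sheaf} is a torsion-free sheaf $\cE$ on $S$ with an isomorphism $\cE|_D\cong E$. Such a sheaf is locally free near $D$. Flat families of framed sheaves with Chern classes $c=(c_1,c_2)$ form an algebraic stack $\M_S(E,c)$, locally of finite type \cite[Section 2]{N}.

Homology has coefficients in $\Z$. By the usual Quot scheme construction, each stack of finite type that we meet has the form $[Y/G]$, with $Y$ quasiprojective and $G=GL_m$ acting linearly. Its homology and Borel--Moore homology are defined through the schemes $(Y\times U)/G$, where $U$ is an open subset of a representation, with free action and complement of large codimension \cite{EG}. For a stack locally of finite type, $H_*$ is the direct limit, and $H_*^{\BM}$ the inverse limit, over open substacks of finite type.

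An \emph{affine fibration} is a finite composite of torsors under vector bundle stacks $[K^1/K^0]$. It is smooth, and if its relative dimension is $n\in\Z$ then pullback gives isomorphisms $H_i^{\BM}\cong H_{i+2n}^{\BM}$. Recall that, for flat families $F,F'$ of sheaves on $C$, the extensions of $F$ by $F'$ form a vector bundle stack of relative dimension $-\chi(F,F')$ over the base \cite[Section 3]{GHS}.

We fix a smooth connected quasiprojective variety $B$, a point $o\in B$, and a bundle $\bE$ on $C\times B$ with $\bE_o=E$, such that the map from $B$ to the stack of bundles on $C$ is smooth. A subscript $B$ means that $E$ is replaced by the family $\bE$.

\subsection{Chains and Their Types}

A \emph{chain} in $E$ is an increasing sequence $(E_k)_{k\in\Z}$ of subsheaves, equal to $0$ for $k\ll0$ and to $E$ for $k\gg0$. Put $G_k=E_k/E_{k-1}$; these sheaves may have torsion. The \emph{type} of the chain is the sequence $\gamma$ of pairs $\gamma_k=(r_k,d_k)=(\operatorname{rk}G_k,\deg G_k)$. Families of chains of type $\gamma$, with all $G_k$ flat, are represented by a projective scheme $Q_\gamma(E)$. A chain defines a $\C^*$-invariant framed sheaf, equal to $\pi^*E$ off $\sigma$ and to $\bigoplus E_k\otimes L^{-k}$ off $D$. In rank two these are the fixed points of \cite[Section 3]{N}.

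Let $k_1\le\dots\le k_r$ be the list in which $k$ occurs $r_k$ times. The Chern classes $c(\gamma)$ of $\bigoplus\pi^*G_k(-k\sigma)$ are
\begin{equation}\label{chern}
c_1=(\deg E)f-\sum_ak_a\,\sigma,\qquad
c_2=e\sum_{a<b}k_ak_b-\deg E\sum_ak_a+\sum_kkd_k .
\end{equation}
Write $\chi(\gamma_j,\gamma_k)=r_jd_k-r_kd_j+(1-g)r_jr_k$ and $\gamma_k(n)=(r_k,d_k+ner_k)$. We set
\begin{gather*}
n_0(\gamma)=\sum_{j<k}\chi(\gamma_j,\gamma_k),\\
n_+(\gamma)=-\sum_{j<k}\sum_{n=1}^{k-j}\chi(\gamma_k,\gamma_j(n)),\qquad
n_-(\gamma)=\sum_{j<k}\sum_{n=1}^{k-j-1}\chi(\gamma_j,\gamma_k(-n)).
\end{gather*}
Let $\Gamma_N$ be the set of types with $c(\gamma)=c$, with $\gamma_k=0$ for $k<-N$, and with $Q_{\gamma,B}$ nonempty.

\begin{lemma}\label{finite}
The set $\Gamma_N$ is finite. Each $Q_{\gamma,B}$ is projective over $B$ and smooth of pure dimension $\dim B+n_0(\gamma)$.
\end{lemma}

\begin{proof}
For a chain in $\bE_b$, the classes of the quotients $\bE_b/E_k$ with $k\ge-N$ add up to $\sum_k(k+N)\gamma_k$. By \eqref{chern}, $c_1$ fixes the sum of their ranks, which leaves finitely many choices of ranks. For each choice, $c_2$ fixes the sum of their degrees. Quotients of the bundles $\bE_b$ have degree bounded below, and nonzero torsion quotients have positive degree. This gives finiteness.

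The stack of filtered coherent sheaves of type $\gamma$ is an affine fibration over the product of the smooth stacks of sheaves of class $\gamma_k$. It is therefore smooth of dimension $-\sum_{j\le k}\chi(\gamma_k,\gamma_j)$. The scheme $Q_{\gamma,B}$ is its pullback along the map from $B$ to the stack of sheaves, and that map is smooth of relative dimension $\dim B+\sum_{j,k}\chi(\gamma_k,\gamma_j)$.
\end{proof}

\section{The Splitting Lemma}\label{splitting}

The device of splitting a localization sequence by the closure of a graph is due to Karpenko \cite{Kar}; see \cite[Section 5.3]{ADN} for a version over a base. We need it for the singular fibers of a family of stacks.

\begin{splitlemma}
Let $X$ be a stack of finite type over $B$, partitioned into locally closed substacks $X_1,\dots,X_m$ so that each $X_1\cup\dots\cup X_j$ is closed. Suppose that there are affine fibrations $\varphi_j:X_j\to Y_j$ over $B$, of relative dimension $n_j$, where $Y_j$ is a smooth equidimensional scheme that is projective over $B$. Then there is an isomorphism
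\[
\sum_js_j:\ \bigoplus_jH_{i-2n_j}(Y_{j,o})\longrightarrow H_i^{\BM}(X_o).
\]
It is compatible with restriction to open unions of strata, with direct image from closed unions of strata, and with shrinking $B$ around $o$.
\end{splitlemma}

\begin{proof}
Let $W$ be the closure in $X\times_BY_j$ of the graph of $\varphi_j$, with projections $p:W\to X$ and $\psi:W\to Y_j$. The map $p$ is projective, has image in $X_{\le j}=X_1\cup\dots\cup X_j$, and is an isomorphism over $X_j$. Since $Y_j$ is a manifold, a class $a\in H_*(Y_{j,o})$ equals $\alpha\cap[Y_j]$ for a unique $\alpha\in H^*(Y_j,Y_j\setminus Y_{j,o})$. Then $\psi^*\alpha\cap[W]$ lies in $H_*^{\BM}(W_o)$, and we define
\[
s_j(a)=p_*(\psi^*\alpha\cap[W]).
\]
This class comes from $H_*^{\BM}(X_{\le j,o})$. Its restriction to the open subset $X_{j,o}$ of $X_{\le j,o}$ is $\varphi_j^*\alpha\cap[X_j]$, which is the pullback of $a$ along the affine fibration $X_{j,o}\to Y_{j,o}$. That pullback is an isomorphism. Hence $s_j$ splits the second map in the long exact sequence
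\[
\cdots\to H_i^{\BM}(X_{\le j-1,o})\to H_i^{\BM}(X_{\le j,o})\to H_i^{\BM}(X_{j,o})\to\cdots
\]
for all $i$, and the isomorphism follows by induction on $j$. The compatibilities are clear from the formula for $s_j$.
\end{proof}

\section{The Canonical Filtration}\label{filtration}

We attach a filtration to every framed sheaf. It plays the role of the canonical exact sequence of Brosius \cite{Br} and of its higher rank form in \cite{Mo}. The difference is that our graded pieces are pulled back from $C$, up to twist, and may have torsion.

\subsection{The Strata}

For a sheaf $\cE$ framed by $\bE_b$, put $V_k=\pi_*\cE(k\sigma)$ and $R_k=R^1\pi_*\cE(k\sigma)$. Let $E_k$ be the image of $V_k$ in $\cE(k\sigma)|_D=\bE_b$. This is a chain, and restriction to $D$ gives exact sequences
\begin{equation}\label{VR}
0\to V_{k-1}\otimes L\to V_k\to E_k\to0,\qquad
0\to\bE_b/E_k\to R_{k-1}\otimes L\to R_k\to0.
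\end{equation}
As $R_k=0$ for $k\gg0$, the type of the chain and the classes of the $R_k$ determine each other.

In a family, the formation of $R_k$ commutes with base change. The sheaf $V_k$ is torsion-free, and $\operatorname{rk}V_k-\operatorname{rk}R_k$ depends only on $c$ and $k$. So the condition $V_{-N-1}=0$ defines an open substack $\cU_N$ of $\M_S(\bE,c)$. These substacks exhaust $\M_S(\bE,c)$, and $\cU_N$ consists of the sheaves whose type lies in $\Gamma_N$.

For $\gamma\in\Gamma_N$, let $\M_\gamma\subset\cU_N$ be the flattening stratum on which every $R_k$ is flat, of the class prescribed by $\gamma$. Locally this involves finitely many conditions, since $R_k$ vanishes for $k\gg0$ and is automatically flat for $k<-N$. The Hilbert polynomials of the $R_k$ are upper semicontinuous, so the strata can be ordered as the Splitting Lemma requires. On $\M_\gamma$, the sheaves $\bE/E_k$ are flat by \eqref{VR}, and we obtain a morphism $\M_\gamma\to Q_{\gamma,B}$.

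\begin{lemma}\label{filt}
Let $T\to Q_{\gamma,B}$ be a family of chains. A lift to $\M_\gamma$ is the same as a sheaf $\cE$ on $S\times T$ together with an increasing filtration $(\cE_k)$ with finitely many nonzero steps, isomorphisms
\[
\cE_k/\cE_{k-1}\cong\pi^*G_k(-k\sigma),
\]
and a filtered isomorphism $(\cE_k|_D)\cong(E_k)$ inducing the identity of each $G_k$.
\end{lemma}

\begin{proof}
Start with a lift. The sum $V=\bigoplus V_k$ is a graded module, bounded below, over $A=\bigoplus_m\pi_*\cO(m\sigma)$. On a small affine open subset of $C\times T$ we have $A=\cO[s,t]$, where $s$ and $t$ are equations of $\sigma$ and $D$. By \eqref{VR}, $t$ is injective on $V$ and $V/tV=\bigoplus E_k$, on which $s$ acts by the inclusions. Thus $(t,s)$ is a regular sequence on $V$ with quotient $\bigoplus G_k$. It follows that $V$ is free over $\C[s,t]$ on any homogeneous lift of a homogeneous $\C$-basis of $\bigoplus G_k$. So if $V^{\le k}$ is the submodule generated in degrees at most $k$, the natural map $G_k\otimes A(-k)\to V^{\le k}/V^{\le k-1}$ is an isomorphism. The sheaves $\cE_k$ associated to $V^{\le k}$ give the required filtration.

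Conversely, take such a filtered sheaf. It is flat over $T$. An associated point of one of its fibers is the generic point of $S$ or of a fiber of $\pi$. Since the restriction to $D$ is locally free, the sheaf is locally free near $D$. This excludes the fibers of $\pi$, so the sheaf is torsion-free.

The graded pieces show that $\cE_k(k\sigma)$ is generated by its direct image, that $R^1\pi_*$ vanishes on $\cE_k(k\sigma)$ and on $\cE_k(k\sigma-D)$, and that $\pi_*(\cE/\cE_k)(k\sigma)=0$. Hence $V_k=\pi_*\cE_k(k\sigma)$, and $V_k$ maps onto $E_k$. Moreover $R_k$ is an iterated extension of the flat sheaves $G_j\otimes R^1\pi_*\cO((k-j)\sigma)$ with $j>k$. So $\cE$ lies in $\M_\gamma$ over the given chain, and its filtration is the one constructed above.
\end{proof}

\begin{prop}\label{plus}
The map $\M_\gamma\to Q_{\gamma,B}$ is an affine fibration of relative dimension $n_+(\gamma)$.
\end{prop}

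\begin{proof}
We build the data of Lemma \ref{filt} one step at a time. Suppose that $\cE_{k-1}$ and its framing are given. Put
\[
W=\pi_*\cE_{k-1}(k\sigma),\qquad W'=\pi_*\cE_{k-1}(k\sigma-D).
\]
The higher direct images vanish, so $W$ and $W'$ are flat and commute with base change, and $0\to W'\to W\to E_{k-1}\to0$ is exact. By adjunction, extensions of $\pi^*G_k$ by $\cE_{k-1}(k\sigma)$ are equivalent to extensions of $G_k$ by $W$. Under this equivalence, restriction to $D$ becomes pushout along $W\to E_{k-1}$.

The choices of a framed $\cE_k$ are therefore the lifts of $0\to E_{k-1}\to E_k\to G_k\to0$ to an extension of $G_k$ by $W$. Lifts exist locally on the base because $\Ext^2$ vanishes on a curve, and they form a torsor under the stack of extensions of $G_k$ by $W'$. This step has relative dimension $-\chi(G_k,W')$. Finally, $W'$ is an iterated extension of the sheaves $G_j\otimes L^n$ with $j<k$ and $1\le n\le k-j$. Summing over $k$ gives $n_+(\gamma)$.
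\end{proof}

\subsection{Borel--Moore Homology}

\begin{thm}\label{bm}
For all $C$, $L$, $E$ and $c$,
\[
H^{\BM}_i(\M_S(E,c))\cong\prod_{c(\gamma)=c}H_{i-2n_+(\gamma)}(Q_\gamma(E)).
\]
\end{thm}

\begin{proof}
By Lemma \ref{finite} and Proposition \ref{plus}, the stack $\cU_N$ is of finite type and satisfies the hypotheses of the Splitting Lemma. This gives the formula for $\cU_{N,o}$, with the product taken over $\Gamma_N$. The restriction from $\cU_{N+1,o}$ to $\cU_{N,o}$ is the projection onto these factors. Now take the inverse limit.
\end{proof}

\section{Replacing the Stack by Quot Schemes}\label{quot}

In this section $C$, $L$ and $E$ are still arbitrary. A theorem replacing $\M_S(E)$ by a scheme with the same rational homology is announced in \cite[Section 5]{N}; we have not seen its proof. Our replacement is a space of modifications of $\pi^*E$ along $\sigma$, of the kind studied for bundles by Kapranov \cite{K2}.

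\subsection{The Schemes $\cQ_N$}\label{QN}

Let $\cQ_N=\cQ_N(E,c)$ parametrize the subsheaves $\cE\subset\pi^*E(N\sigma)$ with Chern classes $c$ whose quotient is supported on $\sigma$. Each such sheaf is framed, and $\cQ_N\subset\cQ_{N+1}$.

Let $y$ be a local fiber coordinate on $S\setminus D$, so that $y^k$ stands for a generator of $L^{-k}$. A point of $\cQ_N$ is an $\cO_C[y]$-module $M$ with $y^{N'}E[y]\subset M\subset y^{-N}E[y]$ for some $N'$. Let $E_k\subset E$ consist of the coefficients of $y^k$ in the sections of $M\cap y^kE[y]$. We call $(E_k)$ the \emph{leading chain}. In general it differs from the chain of Section \ref{filtration}.

The $y$-adic filtration of $F=y^{-N}E[y]/M$ has graded pieces $(E/E_k)\otimes L^{-k}$ for $k\ge-N$. As a sheaf on $S$, such a piece has class $[\pi^*(E/E_k)(-k\sigma)]-[\pi^*(E/E_k)(-(k+1)\sigma)]$. It follows that $[\cE]=\sum[\pi^*G_k(-k\sigma)]$, so the type of the leading chain lies in $\Gamma_N$. By Lemma \ref{finite}, a single $N'$ serves for all points. Thus $\cQ_N$ is a projective scheme, cut out in a Quot scheme by the condition that the $(N+N')$th power of the ideal of $\sigma$ kills the quotient. The same construction gives $\cQ_{N,B}$, projective over $B$.

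\begin{thm}\label{core}
The natural map $\varinjlim_NH_*(\cQ_N(E,c))\to H_*(\M_S(E,c))$ is an isomorphism.
\end{thm}

\begin{proof}
Choose an effective divisor $R$ on $C$ such that $H=\sigma+\pi^*R$ is ample, and put $\cV_N=\pi^*E(NH)$. A \emph{lifting} of a framed family $\cE$ is a map $u:\cE\to\cV_N$ whose restriction to $D$ is the framing followed by $E\subset E(NR)$. On each fiber $u$ is injective, since it is an isomorphism at the generic point of $D$. So families with a lifting are represented by a locally closed subscheme $\cR_N$ of the Quot scheme of $\cV_N$. We have $\cQ_N\subset\cR_N\subset\cR_{N+1}$, and the theorem follows from two claims.

\begin{claim}
The map $\varinjlim H_i(\cR_N)\to H_i(\M_S(E,c))$ is bijective.
\end{claim}

A family over an affine scheme $T$ of finite type has a lifting for $N\gg0$. Indeed, $\cE$ is locally free near $D\times T$, and $H^1(S\times T,\sHom(\cE,\cV_N)(-D))=0$ for $N\gg 0$ by Serre vanishing. Two liftings $u,u'$ of the same family give homotopic maps to $\cR_N$, because each $(1-\tau)u+\tau u'$ is again a lifting.

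Let $\cU=[Y/G]$ be an open substack of finite type. Take an approximation $(Y\times U)/G$ and, by Jouanolou's trick, a vector bundle torsor $T$ over it that is an affine scheme. If $U$ is sufficiently connected, then $T\to\cU$ and all its base changes induce isomorphisms on $H_i$. The map $T\to\cU$ lifts to some $\cR_{N'}$, which proves surjectivity.

Suppose now that $a\in H_i(\cR_N)$ maps to zero. Choose $\cU$ so that it contains the image of $\cR_N$ and $a$ vanishes in $H_i(\cU)$, and take $N'\ge N$. The class $a$ comes from a class $a'$ on $T\times_\cU\cR_N$, whose image in $H_i(T)$ is zero. The two maps from $T\times_\cU\cR_N$ to $\cR_{N'}$ are homotopic. Hence $a$ vanishes in $H_i(\cR_{N'})$.

\begin{claim}
The inclusion $\cQ_N\subset\cR_N$ is a weak homotopy equivalence.
\end{claim}

Let $m_\lambda:S\to S$ be fiberwise multiplication by $\lambda^{-1}$. Pullback by $m_\lambda$ defines an action of $\C^*$ on $\Quot(\cV_N)$ that preserves $\cR_N$ and $\cQ_N$. Suppose that $x_n\to x$ in $\cR_N$, that $\lambda_n\to0$, and that $\lambda_nx_n\to x'$ in $\Quot(\cV_N)$. We show that $x'\in\cQ_N$.

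The point $(x,0,x')$ lies in the closure of the graph of the action. It is therefore the value at $\tau=0$ of a map $(x(\tau),\lambda(\tau),x'(\tau))$ from a smooth curve, with $\lambda(\tau)\neq0$ and $x'(\tau)=\lambda(\tau)x(\tau)$ for $\tau\ne0$. On $S\setminus\sigma$, the maps $m_\lambda$ extend to $\lambda=0$, where they give the projection to $D$. So we obtain a family of maps $m_{\lambda(\tau)}^*\cE_{x(\tau)}\to\cV_N$ on $S\setminus\sigma$, which at $\tau=0$ is the inclusion $\pi^*E\subset\pi^*E(NR)$. It is injective on every fiber, so its cokernel is flat. By uniqueness of flat limits, $\cE_{x'}$ equals $\pi^*E$ off $\sigma$. The sheaf $\cV_N/\pi^*E(N\sigma)$ has no nonzero sections supported on $\sigma$, so $\cE_{x'}\subset\pi^*E(N\sigma)$. Thus $x'\in\cQ_N$.

By triangulation, $\cQ_N$ has a neighborhood $\Omega$ in $\cR_N$ that deformation retracts onto it. Since the Quot scheme is compact, the previous paragraph shows that any compact subset of $\cR_N$ is carried into $\Omega$ by all sufficiently small $\lambda$. Letting $\lambda$ decrease from $1$, we deform any map from a disk and its boundary to $(\cR_N,\cQ_N)$ into $(\Omega,\cQ_N)$, and then into $\cQ_N$. This proves the claim.
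\end{proof}

\subsection{Twisting a Summand}

The next result is an analogue of the classical shearing transformation, which removes resonances from a differential equation with a regular singularity.

\begin{cor}\label{shear}
Let $E=E'\oplus E''$ and $\widetilde E=E'\oplus(E''\otimes L)$. Define $\tilde c$ by $\ch(\tilde c)=\ch(c)-\ch(E''_D)$, where $E''_D$ is $E''$ regarded as a sheaf on $S$ supported on $D$. Then
\[
H_*(\M_S(E,c))\cong H_*(\M_S(\widetilde E,\tilde c)).
\]
\end{cor}

\begin{proof}
Replacing $\cE$ by the kernel of $\cE\to E''_D$ changes nothing near $\sigma$. It replaces $\pi^*E$ by $\pi^*E'\oplus\pi^*(E''\otimes L)(-\sigma)$, which lies between $\pi^*\widetilde E(-\sigma)$ and $\pi^*\widetilde E$. We obtain inclusions $\cQ_N(E,c)\subset\cQ_N(\widetilde E,\tilde c)\subset\cQ_{N+1}(E,c)$, and Theorem \ref{core} applies.
\end{proof}

\section{An Integral Homology Basis}\label{basis}

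\subsection{The Localization Formula}

\begin{defn}
The bundle $E$ is \emph{nonresonant} if, for every $n\ge1$, every nilpotent map $E\to E\otimes K_C\otimes L^n$ is zero.
\end{defn}

A semistable bundle is nonresonant if $e\le0$ and $e<2-2g$. If $H^0(L^{-1})\ne0$, for instance if $S=C\times\bP^1$, then every very stable bundle is nonresonant; for $g\ge2$ the general bundle is very stable \cite{L2}. No condition is imposed for $n=0$, so the stack and its fixed loci may be singular.

\begin{thm}\label{main}
If $E$ is nonresonant, then
\[
H_i(\M_S(E,c))\cong\bigoplus_{c(\gamma)=c}H_{i-2n_-(\gamma)}(Q_\gamma(E)).
\]
\end{thm}

\begin{cor}\label{elliptic}
Let $C$ be elliptic. Suppose either that $e<0$ and $E$ is arbitrary, or that $e=0$, $L$ is not torsion, and $E$ is semistable. Then twisting the summands of $E$ by suitable powers of $L$ gives a nonresonant bundle. Consequently Corollary \ref{shear} and Theorem \ref{main} compute $H_*(\M_S(E,c))$.
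\end{cor}

\begin{proof}
By Atiyah \cite{A}, each indecomposable summand of $E$ is an iterated self-extension of a stable bundle. If $e<0$, twist the summands so that their slopes lie in $[0,-e)$. If $e=0$, the powers of $L$ act freely on isomorphism classes of stable bundles, as one sees on determinants. Twist the summands so that at most one stable bundle from each orbit occurs. In both cases the new bundle satisfies $\Hom(E,E\otimes L^n)=0$ for all $n\ge1$.
\end{proof}

\subsection{Preliminaries}

For a family of chains and an integer $n\ge0$, consider the map
\[
\delta_n:\bigoplus_k\sHom(E_k,\bE/E_{k+n})\longrightarrow\bigoplus_k\sHom(E_k,\bE/E_{k+n+1}),
\qquad(a_k)\mapsto(\bar a_k-a_{k+1}|_{E_k}),
\]
where the bar denotes reduction modulo $E_{k+n+1}$. Let $\cH_n$ be its kernel.

\begin{lemma}\label{Hn}
\mbox{}
\begin{enumerate}
\item The map $\delta_n$ is surjective. The sheaf $\cH_n$ is flat over the base, it commutes with base change, and on each fiber
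\[
\chi(\cH_n\otimes L^{-n})=\sum_{j+n<k}\chi(\gamma_j,\gamma_k(-n)).
\]
\item If every nilpotent map $E\to E\otimes K_C\otimes L^n$ is zero, then $H^1(\cH_n\otimes L^{-n})=0$ for every chain in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $E_k$ are locally free, so the equation $\delta_n(a)=b$ can be solved locally by descending induction on $k$. Thus $\cH_n$ is the kernel of a surjection of flat sheaves. The Euler characteristic is $\sum_k\chi(E_k,G_{k+n+1}\otimes L^{-n})$, as stated.

(2) An endomorphism of $E$ induces a compatible system $(a_k)$, so there is a map $\sHom(E,E)\to\cH_n$. Splitting the chain at the generic point of $C$ shows that this map is generically surjective. It kills the endomorphisms that preserve the chain. If $H^1(\cH_n\otimes L^{-n})\ne0$, Serre duality gives a nonzero map $\cH_n\to K_C\otimes L^n$. Its pullback to $\sHom(E,E)$ has the form $v\mapsto\operatorname{tr}(\xi v)$ for a nonzero $\xi:E\to E\otimes K_C\otimes L^n$. Generically $\xi$ is orthogonal to a parabolic subalgebra, so it is nilpotent.
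\end{proof}

For $\gamma\in\Gamma_N$, let $\cQ_\gamma\subset\cQ_{N,B}$ be the flattening stratum on which the sheaves $F/y^jF$ of Section \ref{QN} are flat, with the classes prescribed by $\gamma$. By semicontinuity, these strata can be ordered as the Splitting Lemma requires. A $T$-point of $\cQ_\gamma$ is a module $M$ on $C\times T$ whose leading chain is a $T$-point of $Q_{\gamma,B}$.

\begin{prop}\label{minus}
Suppose that $H^1(\cH_n\otimes L^{-n})=0$ for all $n\ge1$ at every point of $Q_{\gamma,B}$. Then $\cQ_\gamma\to Q_{\gamma,B}$ is an affine fibration of relative dimension $n_-(\gamma)$.
\end{prop}

\begin{proof}
We construct $M$ order by order in $y$. For $n\ge0$, let $M_k^n$ be the image of $y^{-k}M\cap\bE[y]$ in $\bE[y]/y^{n+1}$, and put $M_k^{-1}=0$. Then $M_k^0=E_k$, and
\begin{enumerate}
\item[(a)] $M_k^n\subset M_{k+1}^n$;
\item[(b)] $M_k^n$ maps onto $M_k^{n-1}$;
\item[(c)] the sections of $M_k^n$ with zero constant term form $yM_{k+1}^{n-1}$.
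\end{enumerate}
Conversely, suppose given $\cO$-submodules $M_k^n$ with these properties. The limits $M_k\subset\bE[[y]]$ satisfy $yM_k\subset yM_{k+1}=M_k\cap y\bE[[y]]$, and $M_k=\bE[[y]]$ for $k\gg0$. So the system comes from a unique $M$, whose completion is $y^{-N}M_{-N}$.

Let $n\geq1$, and suppose that the system is given through order $n-1$. Let $\widetilde M_k$ be the inverse image of $M_k^{n-1}$ in $\bE[y]/y^{n+1}$. By (b) and (c) it contains $yM_{k+1}^{n-1}$, and its sections with zero constant term form $yM_{k+1}^{n-1}+y^n\bE$. Iterating (c) gives $yM_{k+1}^{n-1}\cap y^n\bE=y^nE_{k+n}$. Hence there are exact sequences
\begin{equation}\label{step}
0\to(\bE/E_{k+n})\otimes L^{-n}\to\widetilde M_k/yM_{k+1}^{n-1}\to E_k\to0,
\end{equation}
each of which maps to the next. A choice of $M_k^n$ satisfying (b) and (c) is exactly a splitting of \eqref{step}. Condition (a) says that the splittings commute with the maps from $k$ to $k+1$.

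Splittings exist locally on $C\times T$, since $E_k$ is locally free. Their failure to commute is a section of the target of $\delta_n\otimes L^{-n}$, and it can be corrected locally because $\delta_n$ is surjective. The commuting splittings thus form a torsor under $\cH_n\otimes L^{-n}$ on $C\times T$. By the vanishing hypothesis, the global sections of this torsor are represented by a torsor over $T$ under a vector bundle of rank $\chi(\cH_n\otimes L^{-n})$. Finally, $\cH_n=0$ for $n\gg0$, and by Lemma \ref{Hn} the ranks add up to $n_-(\gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $N$. By Lemma \ref{Hn}, the vanishing required in Proposition \ref{minus} holds over $o$. It is an open condition that involves finitely many pairs $(\gamma,n)$, and each $Q_{\gamma,B}$ is proper over $B$. So it holds everywhere after we shrink $B$. The Splitting Lemma, applied to $\cQ_{N,B}$, now gives
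\[
H_i(\cQ_N)\cong\bigoplus_{\gamma\in\Gamma_N}H_{i-2n_-(\gamma)}(Q_\gamma(E)).
\]
Since $\cQ_{N,B}$ is a closed union of strata of $\cQ_{N+1,B}$, these isomorphisms are compatible as $N$ grows. Theorem \ref{core} completes the proof. \qed

\subsection{Failure of the Formula for Resonant Bundles}

\begin{prop}\label{counter}
There are $C$, $L$, $E$ and $c$ such that $H_*(\M_S(E,c))$ has rank $26$, while $\bigoplus_{c(\gamma)=c}H_*(Q_\gamma(E))$ has rank $24$.
\end{prop}

\begin{proof}
Let $g=2$ and $e\le-3$. Choose distinct points $p_1,p_2$ such that $\eta=K_C(-p_1-p_2)$ is nontrivial. Put $E^0=\cO\oplus\eta$ and $E=\cO\oplus(\eta\otimes L)$, with Chern classes $c^0=(-\sigma,1)$ and $c=(ef-2\sigma,1)$. By Corollary \ref{shear}, the stacks $\M_S(E^0,c^0)$ and $\M_S(E,c)$ have the same homology. For a chain in either bundle, let $\nu\ge0$ be the sum of the numbers $-\deg E_k$ over the terms of rank one and the colengths of the terms of rank two.

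The bundle $E^0$ is nonresonant. Its types have $(k_1,k_2)=(-m,m+1)$ with $m\ge0$, and \eqref{chern} reads $1=\nu-em(m+1)$. So $m=0$ and $\nu=1$, which leaves two types. In the first, $E_0$ is $\cO$ or $\eta$, and $E_1\supset E_0$ has colength one. This gives two copies of $C$, whose homology has rank $12$. The second parametrizes line subsheaves of degree $-1$. Those contained in $\cO$ or in $\eta$ form two disjoint copies of $C$. A line bundle $\cO(-p)$ has a nonzero map to $\eta$ exactly when $p$ is $p_1$ or $p_2$, and each of these points contributes a projective line joining the two copies. The Betti numbers of this curve are $1,9,4$. By Theorem \ref{main}, the total rank is $26$.

The types for $E$ have $(k_1,k_2)=(1-m,1+m)$ with $m\ge0$, and \eqref{chern} reads $1=\nu-em(m-1)$. So $m\le1$ and $\nu=1$. For $m=0$ we get the ruled surface of subsheaves of colength one. For $m=1$ the chain $E_0\subset E_1\subset E_2$ is either $\cO(-p)\subset\cO\subset E$ or $\cO\subset\cO\subset\cO\oplus(\eta\otimes L)(-p)$, so we get two copies of $C$. The total rank is $12+6+6=24$.
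\end{proof}

\begin{remark}
The formula of Theorem \ref{main} also fails on an elliptic curve for $L=\cO$, $E=\cO^2$ and $c_2=0$. Here $F$ is a quotient of degree zero of a trivial bundle on $C$, so $M$ is constant along $C$. Thus $\bigcup\cQ_N$ is a connected component of the affine Grassmannian of $GL_2$, whereas the formula would make $H_0$ of infinite rank.
\end{remark}

\section{Explicit Formulas}\label{explicit}

\subsection{Elliptic Curves Equipped with Split Bundles}

For a partition $\alpha=(1^{m_1}2^{m_2}\cdots)$, write $\Sym^\alpha C=\prod_j\Sym^{m_j}C$.

\begin{thm}\label{split}
Let $C$ be elliptic, and let $E=L_1\oplus\dots\oplus L_r$ be a sum of distinct line bundles of degree zero. Suppose either that $e<0$, or that $e=0$ and $L_a^{-1}\otimes L_b$ is not a power of $L$ for $a\ne b$. Then the homology of $\M_S(E,c)$ is free, and
\[
H_i(\M_S(E,c))\cong\bigoplus_{l,\alpha}H_{i-2w(l,\alpha)}(\Sym^{\alpha_1}C\times\dots\times\Sym^{\alpha_r}C).
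\]
The sum is over $l\in\Z^r$ and partitions $\alpha_a=(1^{m_{a1}}2^{m_{a2}}\cdots)$ with $c_1=\sum l_a\sigma$ and $c_2=\sum|\alpha_a|+e\sum_{a<b}l_al_b$. Writing $\lambda_a=l_a+a/r$, the shift is
\[
w(l,\alpha)=-e\sum_{a<b}\binom{|l_a-l_b|}{2}+\sum_{a,j}m_{aj}\Bigl(rj-1-\#\{b:0<\lambda_a-\lambda_b<j\}\Bigr).
\]
\end{thm}

For $r=2$ and $e=0$ this is the formula of \cite[Theorem 6.1]{N}, now over $\Z$ and without (H1).

\begin{proof}
The bundle $E$ is nonresonant and has no nonzero nilpotent endomorphism. The tangent space of $Q_\gamma(E)$ is $H^0(\cH_0)$ \cite[Section 2]{MR}, which has dimension $n_0(\gamma)$ by Lemma \ref{Hn}. By Lemma \ref{finite}, every component of $Q_\gamma(E)$ has dimension at least $n_0(\gamma)$. So $Q_\gamma(E)$ is smooth, and we may use the torus that scales the summands, as in \cite{Bi} and \cite{MR}.

A fixed chain is a sum of chains in the $L_a$. Say that the chain in $L_a$ first becomes nonzero at the index $-l_a$, and that its quotient at the index $j-l_a$ has length $m_{aj}$ for $j\ge1$. These chains form a copy of $\prod_a\Sym^{\alpha_a}C$, and \eqref{chern} gives the stated Chern classes. Let $\gamma^a$ be the type of the chain in $L_a$. The part of $H^0(\cH_0)$ that maps $L_a$ toward $L_b$ has dimension
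\[
\chi_{ab}=\sum_{j<k}\chi(\gamma^a_j,\gamma^b_k)
=\sum_{j:\ 0\le l_b-l_a<j}m_{bj}+\sum_{j:\ 0<l_a-l_b\le j}m_{aj}.
\]
For a suitable one-parameter subgroup, the Bia{\l}ynicki-Birula cell over this component has rank $\sum_{a>b}\chi_{ab}$. The integral homology of a smooth projective $\C^*$-variety is the sum of the homologies of its fixed components, each shifted by twice the rank of its cell \cite{CG}. Combining this with Theorem \ref{main}, we find the total shift
\[
n_-(\gamma)+n_0(\gamma)-\sum_{a\le b}\chi_{ab}.
\]
Since $g=1$ and $\deg E=0$,
\begin{align*}
n_-(\gamma)+n_0(\gamma)&=\sum_{j<k}\Bigl((k-j)(r_jd_k-r_kd_j)-e\tbinom{k-j}{2}r_jr_k\Bigr)\\
&=r\sum_a|\alpha_a|-e\sum_{a<b}\tbinom{|l_a-l_b|}{2}.
\end{align*}
The coefficient of $m_{aj}$ in $\sum_{a\le b}\chi_{ab}$ is $1+\#\{b:0<\lambda_a-\lambda_b<j\}$. This gives $w(l,\alpha)$. Freeness holds because $\Sym^mC$ is a projective bundle over $C$ for $m\ge1$.
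\end{proof}

\subsection{Removing the Torsion Steps}

We return to arbitrary $C$ and $E$. Write $P(X)=\sum b_i(X)t^i$ and $q=t^2$, and put
\[
Z(u)=\sum_mP(\Sym^mC)u^m=\frac{(1+tu)^{2g}}{(1-u)(1-qu)}.
\]
Call $\gamma$ \emph{reduced} if $\gamma_k=0$ whenever $r_k=0$. For reduced $\gamma$, the cohomology of $Q_\gamma(E)$ is a stalk of one of Laumon's Eisenstein sheaves \cite{L3}; on elliptic curves these stalks were studied by Schiffmann \cite{S}. The next statement is a form of the Hecke eigenvalue property of Eisenstein series (\cite{L3}, \cite{K1}).

\begin{prop}\label{hecke}
Fix the ranks $r_k$, and put $\rho_k=\sum_{j\le k}r_j$ and $x^\gamma=\prod x_k^{d_k}$. Then
\[
\sum_\gamma P(Q_\gamma(E))x^\gamma=
\prod_{k:\,r_k=0}\ \prod_{a=1}^{\rho_k}Z(q^{\rho_k-a}x_k/x_{k_a})\cdot\sum_{\gamma\ \mathrm{reduced}}P(Q_\gamma(E))x^\gamma .
\]
\end{prop}

\begin{proof}
We first work over a field with $q$ elements, replacing $P$ by the number of points and $Z$ by the zeta function. For functions on coherent sheaves, put $(\phi*\psi)(F)=\sum_{F'\subset F}\phi(F')\psi(F/F')$. Let $\mathbf 1_s(x)$ take the value $x^{\deg F}$ on sheaves of rank $s$ and vanish on all others. Let $\mathbf 1'_s(x)$ be the same function restricted to bundles. The left side of the identity is the ordered product of the $\mathbf 1_{r_k}(x_k)$, evaluated at $E$.

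Let $V$ be a bundle of rank $s$ and let $T$ be a torsion sheaf. A torsion-free subsheaf of rank $s$ in $V\oplus T$ is a subsheaf of finite colength in $V$ together with a map from it to $T$. The subsheaves of $V$ are counted by $\prod_{i=0}^{s-1}Z(q^iu)$, with $u$ recording the colength \cite{Bi}. Therefore
\[
\mathbf 1'_s(x)*\mathbf 1_0(u)=\prod_{i=0}^{s-1}Z(q^iu/x)\cdot\mathbf 1_0(q^su)*\mathbf 1'_s(x).
\]
The same relation holds for $\mathbf 1_s(x)=\mathbf 1_0(x)*\mathbf 1'_s(x)$, since the product is commutative on torsion sheaves. Use it to move each factor of rank zero to the far left. There these factors do not affect the value at the torsion-free sheaf $E$. This proves the identity for numbers of points.

Now fix one coefficient. Each side is a finite sum of terms $q^aP(Y_o)$, where $p:Y\to B$ is projective and $Y$ is smooth by Lemma \ref{finite}. Specialize to a finite field so as to preserve these properties and the Betti numbers of the $Y_o$. The sums $\mathcal K,\mathcal K'$ of the complexes $Rp_*\overline{\mathbf Q}_\ell(-a)[-2a]$ for the two sides are pure of weight zero, and they have the same trace functions over every finite extension. So they have the same class in the Grothendieck group \cite[Th\'eor\`eme 1.1.2]{L1}. Their $i$th perverse cohomology sheaves are pure of weight $i$, and hence have the same composition factors. A pure complex is geometrically the sum of its shifted perverse cohomology sheaves, which are geometrically semisimple \cite[5.3.8, 5.4.5]{BBD}. Thus $\mathcal K$ and $\mathcal K'$ are geometrically isomorphic, and we compare their stalks at $o$.
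\end{proof}

\subsection{Bundles of Rank Two}

For $r=2$, let $\Quot_s(E)$ parametrize the line subsheaves $A\subset E$ with $\deg E-2\deg A=s$.

\begin{cor}\label{ranktwo}
Let $E$ be nonresonant of rank two, on a curve of any genus, and fix $c_1=(\deg E)f-\kappa\sigma$. Then, allowing infinite coefficients,
\begin{multline*}
\sum_{c_2}P(\M_S(E,c))z^{c_2-c_1^2/4}\\
=\prod_{j\ge1}Z(q^{2j-1}z^j)\sum_{\substack{m\ge0\\ m\equiv\kappa\ (2)}}\Theta_m\prod_{0<j<m}Z(q^{2j-1}z^j)\prod_{j>m}Z(q^{2j-2}z^j),
\end{multline*}
where $\Theta_0=1$ and, for $m\ge1$,
\[
\Theta_m=\sum_sP(\Quot_s(E))\,q^{(m-1)(s+1-g)-e\binom m2}z^{ms/2-em^2/4}.
\]
\end{cor}

\begin{proof}
Group the types in Theorem \ref{main} by $m=k_2-k_1$. For fixed ranks, $q^{n_-(\gamma)}z^{c_2(\gamma)}$ is a constant multiple of $x^\gamma$, where $x_k=q^{2k-\rho_{k-1}-\rho_k}z^k$. This substitution turns the product in Proposition \ref{hecke} into the three products above. The reduced types contribute $\Theta_m$.
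\end{proof}

On an elliptic curve the polynomials $P(\Quot_s(E))$, for $s\equiv\deg E$ modulo $2$, can be read off from the map to the Picard variety, whose fibers are the spaces $\bP(\Hom(A,E))$. Suppose first that $E$ is semistable. Then $\Quot_s(E)$ is empty for $s<0$ and is a $\bP^{s-1}$-bundle over $C$ for $s>0$. For $s=0$ it is two points, a line, or one point, according as $E$ is a sum of distinct line bundles, a sum of equal line bundles, or indecomposable. Otherwise $E=L_1\oplus L_2$ with $\delta=\deg L_1-\deg L_2>0$, and
\[
P(\Quot_s(E))=P(\Sym^{(s+\delta)/2}C)+q^{(s+\delta)/2}P(\Sym^{(s-\delta)/2}C),
\]
where negative symmetric powers are empty. Corollary \ref{ranktwo} therefore gives all the Betti numbers in every rank two case of Corollary \ref{elliptic}.

\end{document}
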